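# A SHORT PROOF OF THE RISK BOUNDS FOR DECONVOLUTION WITH UNKNOWN ERROR DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

A density $f_X$ is to be recovered from a sample of size $n$ from $f_X\star f_\epsilon$ and a sample of size $m$ from the unknown error density $f_\epsilon$. Johannes (2009) bounded the Sobolev risk of a spectral cut-off estimator under polynomial, logarithmic and general source conditions. We obtain all of these bounds, for known and unknown $f_\epsilon$, from a two-line inequality for complex numbers and the fourth moment of a sample mean. We also derive the minimax rates over Sobolev balls for ordinary smooth and supersmooth errors. They confirm the published rates, except for one exponent in the estimation of derivatives, which we correct.

**1. Introduction.** Suppose that a random variable $X$ is observed only through $Y=X+\epsilon$, where the error $\epsilon$ is independent of $X$. The three densities are related by

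$$(1.1)\qquad f_Y=f_X\star f_\epsilon ,$$

and we wish to estimate $f_X$ and its derivatives from a sample $Y_1,\dots,Y_n$. For known $f_\epsilon$, optimal rates go back to Carroll and Hall [2] and Fan [5], and spectral cut-off in Sobolev scales is analyzed in Mair and Ruymgaart [11]. Diggle and Hall [4] and Neumann [14] replace the knowledge of $f_\epsilon$ by a second sample $\epsilon_1,\dots,\epsilon_m$.

The main result of Johannes [6] (Theorems 4.2, 4.6 and 4.10) bounds the risk in this model by the bound for known $f_\epsilon$ plus a function of $m$ alone. Its proof passes through an intermediate random approximation of $f_X$ and three lemmas. These use moment inequalities of arbitrary order and an interpolation argument based on Jensen's inequality, carried out once for a deterministic and once for a random cut-off. An extension to general operators is given in Johannes, Van Bellegem and Vanhems [9].

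The closest earlier tool is Lemma 2.1 of Neumann [14], which bounds the mean squared error of the reciprocal of an empirical characteristic function truncated at $m^{-1/2}$. Bounds of this kind underlie the later work of Comte and Lacour [3], Johannes and Schwarz [7], Kappus [10], Brenner Miguel, Johannes and Siebel [1] and Johannes and Siebel [8]. They are usually proved by controlling an exceptional event with a deviation inequality and treating its complement separately.

In this paper no probability has to be estimated to bound the risk. If $z$ approximates a complex number $b$ and is inverted only when $|z|\ge\tau$, then

$$(1.2)\qquad \Big|1-\frac bz\,\mathbb 1\{|z|\ge\tau\}\Big|\le\Big(1+\frac{|z-b|}{\tau}\Big)\min\Big\{1,\frac{|z-b|}{(|b|-\tau)_+}\Big\},$$

where the minimum is read as $1$ if $|b|\le\tau$. This deterministic inequality covers the truncation bias and the estimation error together, at any threshold. Taking expectations requires only a fourth moment, and the source condition enters afterward through a supremum. The three theorems of [6] and their counterparts for known $f_\epsilon$ follow at once, with the same estimator, thresholds and dependence of the constants. Neumann's lemma follows as well.

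The optimality statements in [6] rest on a lemma whose proof is omitted there. We therefore add a complete proof of the minimax rates over Sobolev balls. Some lower bounds in [6] turn out to be false as stated, and we identify them. The upper bounds are not affected.

Section 2 introduces the estimator and the assumptions. Section 3 states the main theorem, and Section 4 treats optimality. The proofs are collected in the Appendix, where the main theorem needs only Lemma A.1 and the two proofs after it.

## 2. Methodology.

2.1. *Background and notation.* Let $\mathcal D$ be the set of densities in $L^2(\mathbb R)$, let $\|\cdot\|$ be the $L^2$ norm, and let $[\mathcal Fg](t)=(2\pi)^{-1/2}\int e^{-itx}g(x)\,dx$. With $\ell_s(t):=(1+t^2)^{s/2}$, the Sobolev space $H_s$ has norm $\|g\|_s:=\|\ell_s\mathcal Fg\|$. We assume that $f_X,f_\epsilon\in\mathcal D$ and that $\mathcal Ff_\epsilon$ has no zeros. For fixed $s\ge0$ we put

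$$(2.1)\qquad \xi:=\ell_s\,\mathcal Ff_X,\qquad b:=\mathcal Ff_\epsilon/\ell_s .$$

Then (1.1) reads $\mathcal Ff_Y=\sqrt{2\pi}\,b\,\xi$, and $|b|^2\le|\mathcal Ff_\epsilon|^2\le1/(2\pi)$.

2.2. *Estimation of $f_X$.* Let $\widehat f_Y$ be any estimator of $f_Y$, and let $\delta>0$ satisfy $\mathbb E\|\widehat f_Y-f_Y\|^2\le\delta$. Given an i.i.d. sample $\epsilon_1,\dots,\epsilon_m$ and a threshold $\alpha>0$, the estimator $\widehat f_X$ of [6] is defined by

$$(2.2)\qquad \ell_s\,\mathcal F\widehat f_X:=\frac{\mathcal F\widehat f_Y}{\sqrt{2\pi}\,\widehat b}\,\mathbb 1\{|\widehat b|^2\ge\alpha\},\qquad \widehat b(t):=\frac{1}{\sqrt{2\pi}\,m\,\ell_s(t)}\sum_{j=1}^me^{-it\epsilon_j}.$$

A known error density is included as the case $m=\infty$, in which $\widehat b:=b$ and all terms in $m$ below are zero.

2.3. *Source conditions.* For a positive increasing function $\kappa$ with $\kappa(0+)=0$, the source condition is

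$$(2.3)\qquad \rho^2:=\int\frac{|\xi|^2}{\kappa(|b|^2)}<\infty .$$

It is *polynomial* if $\kappa(u)=u^\beta$ and *logarithmic* if $\kappa(u)=|\log u|^{-\beta}$, where $\beta>0$. It is *general* if $\kappa$ is continuous, strictly increasing and concave on $(0,1]$ (cf. Nair, Pereverzev and Tautenhahn [13]). In the general case, $\omega$ denotes the inverse of $v\mapsto v\,\kappa^{-1}(v)$, so that

$$(2.4)\qquad \kappa\big(\delta/\omega(\delta)\big)=\omega(\delta),\qquad 0<\delta\le\kappa(1).$$

The error density is *ordinary smooth* if, for some $a>1/2$, $d>0$ and all $t$,

$$(2.5)\qquad d\le(1+t^2)^a\,|[\mathcal Ff_\epsilon](t)|^2\le1/d .$$

It is *supersmooth* if, for some $a,d>0$ and all $t$,

$$(2.6)\qquad d\le(1+t^2)^a\,\big|\log|[\mathcal Ff_\epsilon](t)|^2\big|^{-1}\le1/d .$$

**3. Risk of the estimator when $f_\epsilon$ is known or unknown.** Write $R:=\mathbb E\|\widehat f_X-f_X\|_s^2$. In this section the two samples may depend on each other. The first bound needs no source condition.

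PROPOSITION 3.1. *If $f_X\in H_s$, then for all $\alpha>0$ and $1\le m\le\infty$,*

$$(3.1)\qquad R\le\frac{\delta}{\pi\alpha}+2\Big(1+\frac1{\sqrt{m\alpha}}\Big)^2\bigg\{\int_{|b|^2\le4\alpha}|\xi|^2+\frac4m\int_{|b|^2>4\alpha}\frac{|\xi|^2}{|\mathcal Ff_\epsilon|^2}\bigg\}.$$

The last term in braces is at most $\|f_X\|_s^2/(m\alpha)$. By dominated convergence, $R\to0$ whenever $\alpha\to0$ and $(\delta+1/m)/\alpha\to0$, which recovers Propositions 3.1 and 4.1 of [6]. We now state the main theorem.

THEOREM 3.2 (Johannes [6]). *Let (2.3) hold, let $1\le m\le\infty$, and suppose that $\alpha_*/c\le\alpha\le c\,\alpha_*$ for some $c\ge1$.*

(i) *In the polynomial case, with $\alpha_*=\delta^{1/(\beta+1)}+m^{-1}$ and $\delta\le1$,*
$$R\le C\{\delta^{\beta/(\beta+1)}+m^{-(\beta\wedge1)}\}.$$

(ii) *In the logarithmic case, with $\alpha_*=\delta^{1/2}+m^{-1/2}$ and $\delta\vee m^{-1}\le(8c)^{-4}$,*
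$$R\le C\{|\log\delta|^{-\beta}+(\log m)^{-\beta}\}.$$

(iii) *In the general case, with $\alpha_*=\delta/\omega(\delta)+m^{-1}$ and $\delta\le\kappa(1)$,*
$$R\le C\{\omega(\delta)+\kappa(1/m)\}.$$

*The constant $C$ depends only on $\rho$, $c$ and, in* (i) *and* (ii), *on $\beta$.*

REMARK 3.1. Taking $\delta=\mathbb E\|\widehat f_Y-f_Y\|^2$ gives Theorems 4.2, 4.6 and 4.10 of [6] for $m<\infty$, and Theorems 3.2, 3.4 and 3.6 there for $m=\infty$. The threshold $c\delta/\omega(c\delta)$ of the last of these is covered. Indeed, $\omega(\delta)$ and $\delta/\omega(\delta)$ both increase with $\delta$, so this threshold is within a factor $c\vee c^{-1}$ of $\delta/\omega(\delta)$.

For explicit rates, let $\widehat f_Y$ be a *kernel estimator of order $r>0$*. By this we mean that the kernel $K\in L^1\cap L^2$ satisfies $|1-\sqrt{2\pi}[\mathcal FK](t)|\le C|t|^r$ and that the bandwidth is $h_n\asymp n^{-1/(2r+1)}$.

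COROLLARY 3.3. *Let $0\le s<p$ and $\|f_X\|_p^2\le L$. The following bounds hold as $n,m\to\infty$, uniformly in $f_X$ and $f_\epsilon$.*

(i) *Under (2.5), with $r=p+a$ and $\alpha\asymp n^{-2(a+s)/(2p+2a+1)}+m^{-1}$,*
$$R=O\big(n^{-2(p-s)/(2p+2a+1)}+m^{-(1\wedge(p-s)/(a+s))}\big).$$

(ii) *Under (2.6), with any $r>0$ and $\alpha\asymp n^{-r/(2r+1)}+m^{-1/2}$,*
$$R=O\big((\log n)^{-(p-s)/a}+(\log m)^{-(p-s)/a}\big).$$

**4. Minimax properties when $f_\epsilon$ is unknown.** From now on the samples are independent. Let $R^*_{n,m}$ be the minimax $H_s$-risk over all $f_X\in\mathcal D$ with $\|f_X\|_p^2\le L$ and all $f_\epsilon\in\mathcal D$ satisfying (2.5), or (2.6), with given $a$ and $d$. The error of $\widehat b(t)$ is of order $m^{-1/2}/\ell_s(t)$. This suggests a second estimator $\check f_X$, obtained from (2.2) by using the indicator

$$(4.1)\qquad \mathbb 1\{|\widehat b|^2\ge\alpha+1/(m\ell_s^2)\}.$$

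THEOREM 4.1. *Let $0\le s<p$ and $L>0$. There is $d_0=d_0(a)>0$ such that, for $d\le d_0$ and all large $n$ and $m$,*

$$R^*_{n,m}\asymp\begin{cases}n^{-2(p-s)/(2p+2a+1)}+m^{-(1\wedge(p-s)/a)}&\text{under (2.5)},\\[2pt](\log n)^{-(p-s)/a}+(\log m)^{-(p-s)/a}&\text{under (2.6)}.\end{cases}$$

*The upper bounds hold for every $d$. They are attained by $\check f_X$ and $\widehat f_X$, respectively.*

REMARK 4.1. Thus Corollary 3.3 is optimal for supersmooth errors, and for ordinary smooth errors if $s=0$ or $p-s\ge a+s$, as asserted in [6]. In the remaining case the exponent of $m$ in Corollary 4.5 of [6], read with $d$ fixed, is too small. The correct exponent is the one found on the circle by Johannes and Schwarz [7]. The reduction to $s=0$ in [6] divides $\mathcal Ff_\epsilon$ by $\ell_s$, but the second sample is not drawn from the resulting function.

Lower bounds are also stated in [6] for the following classes. Given $f\in\mathcal D$, $\rho>0$ and $\gamma\in(0,1)$, let $R^f_{n,m}$ be the minimax $H_s$-risk over the densities satisfying

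$$\gamma|\mathcal Ff|^2\le|\mathcal Ff_\epsilon|^2\le\gamma^{-1}|\mathcal Ff|^2,\qquad \int\frac{|\xi|^2}{\kappa(|\mathcal Ff/\ell_s|^2)}\le\rho^2 .$$

Propositions 4.3, 4.7 and 4.11 of [6] imply $\inf_nR^f_{n,m}\ge C\kappa(1/m)$ for every $f$ and for concave or logarithmic $\kappa$. This holds in a regular situation, but not in general.

PROPOSITION 4.2. (i) *If $s=0$, $f$ is ordinary smooth, $\kappa$ is concave and $\gamma\le\gamma_0(f)$, then $\inf_nR^f_{n,m}\ge C\kappa(1/m)$ for some $C>0$.*

(ii) *If $s>0$, $f$ is ordinary smooth and $\kappa(u)=u^\beta$ with $\beta<1$, then $\inf_nR^f_{n,m}=o(\kappa(1/m))$.*

(iii) *If $s=0$ and $\kappa(u)/\sqrt u\to\infty$ as $u\to0$, then there is $f\in\mathcal D$ with $\mathcal Ff>0$ such that $\inf_nR^f_{n,m}=o(\kappa(1/m))$ along a subsequence.*

## APPENDIX

The following lemma is inequality (1.2).

LEMMA A.1. *Let $b,z\in\mathbb C$ and $\tau>0$. Put $w:=1/z$ if $|z|\ge\tau$ and $w:=0$ otherwise, and let $\Delta:=|z-b|$ and $r:=|1-bw|$. Then*

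$$(A.1)\qquad r\le1+\Delta/\tau,\qquad(|b|-\tau)\,r\le\Delta\,(1+\Delta/\tau).$$

PROOF. If $|z|<\tau$, then $r=1$ and $|b|-\tau\le\Delta$. Otherwise $r=\Delta/|z|\le\Delta/\tau$ and $|b|\,r\le(|z|+\Delta)\,r=\Delta(1+r)$. □

PROOF OF PROPOSITION 3.1. Apply the lemma at each frequency with $z=\widehat b$ and $\tau=\sqrt\alpha$. By (2.1) and (2.2),

$$\ell_s\mathcal F(\widehat f_X-f_X)=(2\pi)^{-1/2}\,w\,\mathcal F(\widehat f_Y-f_Y)-(1-bw)\,\xi .$$

Since $|w|^2\le1/\alpha$, it follows that

$$(A.2)\qquad R\le\frac\delta{\pi\alpha}+2\int|\xi|^2\,\mathbb Er^2 .$$

The centered variables $U_j:=e^{-it\epsilon_j}-\mathbb Ee^{-it\epsilon_j}$ satisfy $|U_j|\le2$ and $\mathbb E|U_j|^2\le1$. Expanding the fourth power gives $\mathbb E|\sum_jU_j|^4\le4m+3m(m-1)\le4m^2$. Hence $\mathbb E\Delta^4\le\sigma^4$, where $\sigma:=m^{-1/2}/\ell_s$. The inequalities of Cauchy–Schwarz and Minkowski now turn (A.1) into

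$$(A.3)\qquad \mathbb Er^2\le\Big(1+\frac\sigma\tau\Big)^2\cdot\begin{cases}1,&|b|\le2\tau,\\ 4\sigma^2/|b|^2,&|b|>2\tau,\end{cases}$$

because $|b|-\tau\ge|b|/2$ in the second case. Insert this in (A.2), and note that $\sigma/\tau\le(m\alpha)^{-1/2}$ and $\sigma^2/|b|^2=1/(m|\mathcal Ff_\epsilon|^2)$. □

For $s=0$ and $\tau=m^{-1/2}$, dividing (A.3) by $|b|^2$ gives Neumann's lemma. The monotonicity of $\kappa(u)/u$ in the next proof is also used in [6].

PROOF OF THEOREM 3.2. In each case $m\alpha\ge1/c$. From (3.1), (2.3) and $|\mathcal Ff_\epsilon|\ge|b|$ we obtain

$$(A.4)\qquad R\le\frac\delta{\pi\alpha}+8c\rho^2\max\{\kappa(4\alpha),S\},\qquad S:=\frac4m\sup_{4\alpha<u\le1/(2\pi)}\frac{\kappa(u)}u .$$

Here an empty supremum is zero, and in case (iii) we set $\kappa(u):=\kappa(1)$ for $u>1$.

(iii) We have $\delta/\alpha\le c\,\omega(\delta)$. By concavity $\kappa(u)/u$ is nonincreasing, so $S\le c\,\kappa(4\alpha)$. The same monotonicity and (2.4) give $\kappa(4\alpha)\le8c\max\{\omega(\delta),\kappa(1/m)\}$.

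(i) For $\beta\le1$ this is (iii) with $\omega(\delta)=\delta^{\beta/(\beta+1)}$. For $\beta>1$ we have $S\le4/m$, while $\delta/\alpha$ and $(4\alpha)^\beta$ are at most $C\{\delta^{\beta/(\beta+1)}+m^{-\beta}\}$.

(ii) Let $v:=\delta\vee m^{-1}$. Then $4\alpha\le v^{1/4}$, so $\kappa(4\alpha)\le4^\beta|\log v|^{-\beta}$. Since $\kappa\le1$ on $(0,1/(2\pi)]$, both $S$ and $\delta/\alpha$ are at most $v/\alpha\le c\sqrt v\le C|\log v|^{-\beta}$. □

This completes the proof of the main theorem.

PROOF OF COROLLARY 3.3. In both cases $\|f_Y\|_r$ is uniformly bounded, where $r$ is the order of the kernel. By Plancherel's identity,

$$\mathbb E\|\widehat f_Y-f_Y\|^2\le\|K\|^2/(nh_n)+Ch_n^{2r}\|f_Y\|_r^2 ,$$

so we may take $\delta=Cn^{-2r/(2r+1)}$. Under (2.5) we have $|b|^{-2}\le\ell_{a+s}^2/d$, which gives the polynomial source condition with $\beta=(p-s)/(a+s)$. Under (2.6) we have $|\log|b|^2|\le(1/d+s/a)\ell_a^2$, which gives the logarithmic one with $\beta=(p-s)/a$. Now apply Theorem 3.2. □

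PROOF OF THEOREM 4.1. *Upper bounds.* The supersmooth case is Corollary 3.3(ii). For $\check f_X$, the bounds (A.2) and (A.3) hold with $\tau^2=\alpha+\sigma^2$, and then $\sigma/\tau\le1$. If $8\alpha<|b|^2\le4\tau^2$, then $|b|^2<8\sigma^2$. Consequently,

$$(A.5)\qquad \mathbb E\|\check f_X-f_X\|_s^2\le\frac\delta{\pi\alpha}+8\int_{|b|^2\le8\alpha}|\xi|^2+64\int|\xi|^2\Big(1\wedge\frac1{m|\mathcal Ff_\epsilon|^2}\Big).$$

Under (2.5), take $\delta$ and $\beta$ as in the preceding proof and $\alpha=\delta^{1/(\beta+1)}$. The first two terms are $O(\delta^{\beta/(\beta+1)})$, which is the stated rate in $n$. With $q:=1\wedge(p-s)/a$, the inequality $1\wedge v\le v^q$ bounds the last integral by $(md)^{-q}L$.

*Lower bounds.* We use the inequalities $\int\min(dQ_1,dQ_2)\ge\frac12e^{-\mathrm{KL}(Q_1,Q_2)}$ and $\mathrm{KL}\le\chi^2$ (Tsybakov [15], Lemmas 2.6 and 2.7). If the laws $Q_1,Q_2$ of the data satisfy $\mathrm{KL}\le1$, they imply, for any estimator $T$ and Hilbert seminorm $|\cdot|_*$,

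$$(A.6)\qquad \mathbb E_1|T-f_1|_*^2+\mathbb E_2|T-f_2|_*^2\ge|f_1-f_2|_*^2/(4e).$$

Band-limited perturbations are a standard device in this setting (cf. Meister [12]). We choose the error density so that they are eigenfunctions of the convolution.

*Step 1: the error density.* Let $k(x):=(1-\cos x)/(\pi x^2)$ be the Fejér density, whose characteristic function is $(1-|t|)_+$. For $l\ge0$, put $\mu_l:=(1+l)^{-a}$ under (2.5) and $\mu_l:=\exp(-l^{2a})$ under (2.6).

The series $\sum_{l\in\mathbb Z}\mu_{|l|}e^{ilx}$ converges in $L^2(-\pi,\pi)$, and its sum is bounded below. In the second case this follows from absolute convergence. In the first case the sum is a mixture of Poisson kernels, since $\mu_l=\Gamma(a)^{-1}\int_0^\infty e^{-lu}e^{-u}u^{a-1}du$.

Define $\bar\mu$ by replacing $\mu_{3j\pm1}$ with $\mu_{3j}$ for every $j\ge1$. This changes the sum by at most $2\sum_j(\mu_{3j-1}-\mu_{3j+1})\le2$. Hence, for some $\nu=\nu(a)\in(0,1/12]$,

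$$P(x):=1+\nu\sum_{l\ne0}\bar\mu_{|l|}e^{ilx}\ge1/2 .$$

Let $g:=kP\ge k/2$. The periodization of $k$ is bounded, so we may integrate termwise. We find that $g$ is a density whose characteristic function linearly interpolates the Fourier coefficients of $P$. In particular, it equals $\lambda_j:=\nu\mu_{3j}$ on $I_j:=\{t:||t|-3j|\le1\}$.

For $0<h\le1$, put $k_h(x):=hk(hx)$ and $u_j(x):=k_h(x)\cos(3jx)$. The transforms of $k_h,u_1,u_2,\dots$ are supported in the disjoint sets $[-1,1],I_1,I_2,\dots$. Therefore, for each fixed $q\ge0$,

$$(A.7)\qquad g\star u_j=\lambda_ju_j,\qquad\int u_j=0,\qquad\|u_j\|_q^2\asymp hj^{2q},\qquad\|k_h\|_q^2\asymp h .$$

All candidates for $f_X$ below have squared $H_p$ norm at most $C(p)h$. We fix $h$ so that this is at most $L$.

*Step 2: the term in $m$.* Following the idea of Neumann [14] and Johannes and Schwarz [7], we construct two pairs of densities with the same $f_Y$. For $j\ge1$, set $\eta:=1\wedge(\sqrt m\,\mu_{3j})^{-1}$ and

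$$g_1:=g,\qquad g_2(x):=g(x)+2\eta\lambda_j\,k(x)(1+2\cos x)\cos(3jx).$$

This multiplies the six coefficients of $P$ with indices in $I_j$ by $1+\eta$. Since $|g_2-g_1|\le6\eta\lambda_jk\le\eta\mu_{3j}\,g_1$, the function $g_2$ is a density and $\chi^2(g_2,g_1)\le1/m$. For integers $l\ge0$ and $l\le|t|\le l+1$, both characteristic functions lie between $\nu\mu_{l+2}$ and $2\mu_{(l-1)\vee0}$. Thus $g_1$ and $g_2$ satisfy (2.5), or (2.6), with a constant $d_0(a)$.

With $A:=j^{-p}/2$, define the densities

$$f_1:=k_h+(1+\eta)Au_j,\qquad f_2:=k_h+Au_j .$$

We have $g_2\star k_h=g_1\star k_h$ and $g_2\star u_j=(1+\eta)\lambda_ju_j$, so $f_1\star g_1=f_2\star g_2$. Only the error sample distinguishes the two pairs, and $\mathrm{KL}\le1$. By (A.6) and (A.7),

$$R^*_{n,m}\ge C\,\eta^2j^{-2(p-s)}\qquad\text{for every }j\ge1 .$$

Under (2.5), take $j=1$ and $j=\lceil m^{1/(2a)}\rceil$. Under (2.6), take $j=\lceil(\log m)^{1/(2a)}\rceil$. In the last two choices $\eta=1$, and we obtain the stated terms in $m$.

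*Step 3: the term in $n$.* This part concerns the known error density $g$ and uses Assouad's method. First, $(k_h\star k)/4\ge c_1k_h$ for some $c_1\in(0,1]$. Indeed, restricting the convolution to $|y|\le1$ and using

$$\int_{-1}^1\{1-\cos h(x-y)\}\,dy\ge2(1-h^{-1}\sin h)>0$$

gives $(k_h\star k)(x)\ge C(1+|x|)^{-2}$.

Let $N$ be the smallest integer $N\ge N_0$ with $n\mu_N^2\le N^{2p+1}$, where $N_0=N_0(p)$ is chosen below. Put $A:=\frac12\sqrt{c_1}\,N^{-p-1/2}$. For $\theta\in\{-1,1\}^N$ define

$$V_\theta(x):=A\sum_{j=N+1}^{2N}\theta_j\cos(3jx),\qquad f_\theta:=k_h(1+V_\theta),$$

and call $\theta$ admissible if $\sup|V_\theta|\le1/2$. Since $|V_\theta'|\le6N^2$, it suffices that $|V_\theta|\le1/4$ at $80N^2$ equally spaced points of a period. By Hoeffding's inequality, the proportion of inadmissible $\theta$ is at most $160N^2\exp(-N^{2p}/32)$. We choose $N_0$ so that this is at most $1/4$ for $N\ge N_0$.

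For admissible $\theta$, the function $f_\theta$ is a density and $f_\theta\star g\ge c_1k_h$. If two admissible vectors differ only in coordinate $j$, then by (A.7) the $\chi^2$ divergence between their $Y$-densities is at most $4A^2\lambda_j^2/c_1\le1/n$. For each $j$ there are at least $2^{N-2}$ such pairs. Apply (A.6) to each pair with $|v|_*^2=\int_{I_j}\ell_s^2|\mathcal Fv|^2$, sum over the pairs and over $j$, and divide by $2^N$. This gives

$$R^*_{n,m}\ge\frac{A^2}{4e}\sum_{j=N+1}^{2N}\|u_j\|_s^2\ge CN^{-2(p-s)} .$$

Finally, $N=O(n^{1/(2p+2a+1)})$ under (2.5), and $N=O((\log n)^{1/(2a)})$ under (2.6). □

PROOF OF PROPOSITION 4.2. (i) Let $f$ satisfy (2.5). Use Step 2 with $j=\lceil m^{1/(2a)}\rceil$, so that $\eta=1$, and with $A:=\frac12\{\kappa(1/m)/\kappa(1)\}^{1/2}$. The densities $g_1,g_2$ belong to the error class if $\gamma\le dd_0$. On $I_j$ we have $|\mathcal Ff|^2\ge C/m$, and hence $\kappa(|\mathcal Ff|^2)\ge C'\kappa(1/m)$ by concavity. The source integrals of $f_1$ and $f_2$ are therefore $O(h)$, and at most $\rho^2$ for small $h$ independent of $m$. Since $\|f_1-f_2\|^2\asymp\kappa(1/m)$, the claim follows from (A.6).

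(ii) The two classes are contained in classes of Theorem 4.1 with $p=s+\beta(a+s)$. Letting $n\to\infty$ in its upper bound leaves $Cm^{-(1\wedge\beta(a+s)/a)}=o(m^{-\beta})$.

(iii) Let $q_1=1$ and $0<q_{j+1}\le q_j/2$, and let $f$ be the density proportional to $\sum_jq_j\,jk(jx)$. Then $f\in\mathcal D$ and $\mathcal Ff>0$. Moreover, $\sqrt{2\pi}[\mathcal Ff](t)\ge q_j(1-|t|/j)/2$ for $|t|\le j$, and $[\mathcal Ff](t)\le q_{j+1}$ for $|t|>j$.

Since $|\mathcal Ff_Y|\le\gamma^{-1/2}|\mathcal Ff|$, a kernel estimator achieves $\delta\to0$ uniformly over the class as $n\to\infty$. With $\alpha=\sqrt\delta$, the first two terms in (A.5) tend to zero, the second being at most $8\rho^2\kappa(8\alpha/\gamma)$. In the third term, use $|\xi|\le1$ on $[-j,j]$ and the source condition elsewhere. For every $j$ this gives

$$\inf_nR^f_{n,m}\le C(\gamma,\rho)\Big\{\frac{j}{q_j\sqrt m}+\kappa(q_{j+1}^2)\Big\}.$$

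Given $q_j$, choose $m_j\ge j$ so large that $j/(q_j\sqrt{m_j})\le\kappa(1/m_j)/j$. Then choose $q_{j+1}$ so small that $\kappa(q_{j+1}^2)\le\kappa(1/m_j)/j$. The assertion holds along $(m_j)$. □
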